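\documentclass[11pt]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\T}{\intercal}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\,\mathrm{d}}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}

\title[Learning Coefficients of Probabilistic PCA]{Elementary Marginal Likelihood
Asymptotics for Probabilistic Principal Component Analysis}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A probabilistic principal component analysis (PPCA) model with more components than the data
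require is singular, and its marginal likelihood is governed by a learning coefficient in place
of a parameter count. Drton, McCormack and Windisch determined these coefficients by combining
singular learning theory with a blow-up computation. This note gives a short proof of their
theorem from linear algebra and Fubini's theorem. The noise variance splits off because it is the
smallest eigenvalue of the covariance matrix. What remains is the volume of a set of loading
matrices, which is found by removing one row at a time. The expansion of the marginal likelihood,
including its stochastic remainder, follows directly from this volume. No resolution of
singularities is used, and the prior density need only be continuous and positive.
\end{abstract}

\maketitle

\section{Introduction}

In probabilistic principal component analysis (PPCA) \cite{AR,TB} with $k$ components, an
observation in $\R^p$ is the image of a standard normal vector in $\R^k$ under a loading matrix
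$W\in\R^{p\times k}$, perturbed by independent isotropic Gaussian noise of variance $v>0$. A sample
thus consists of independent vectors
\[
  X_1,\dots,X_n\sim\mathcal N_p(0,\;WW^\T+vI_p).
\]

A Bayesian choice of $k$ compares marginal likelihoods. The Laplace approximations behind the
criteria of Schwarz \cite{Schwarz} and Minka \cite{Minka} are not valid when $k$ exceeds the true
number $r$ of components. Watanabe's singular learning theory \cite{Watanabe} replaces half the
dimension by a \emph{learning coefficient}, which can then be used for model selection through the
singular Bayesian information criterion \cite{DP}. Learning coefficients have been computed for
reduced-rank regression \cite{AW} and factor analysis \cite{FA}, among other models. For PPCA,
Drton, McCormack and Windisch \cite[Thm.~4.1]{DMW} showed that the coefficient is
\begin{equation}\label{eq:lambda}
  \lambda_{kr}=\frac{pk+r(p-k+1)+2}{4},
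\end{equation}
with multiplicity one. Their argument starts from Watanabe's expansion, which rests on resolution
of singularities, and passes to a fiber ideal by a theorem of Lin \cite{Lin}. It continues with an
LQ-reduction adapted from \cite{FA}, chain and sum rules for real log canonical thresholds, a
square-root substitution with two sign cases, and a blow-up examined in two types of charts.

The purpose of this note is to prove the same theorem without these tools. We show that the
parameters whose covariance matrix is within $\eps$ of the truth fill a volume of order
$\eps^{2\lambda_{kr}}$. Two observations suffice. First, the noise variance is an eigenvalue, so it
must itself be within $\eps$ of its true value. This removes the coupling between $v$ and $W$ that
the substitution and the blow-up in \cite{DMW} have to handle. Second, deleting a row and a column
of $W$ lowers each of $p,k,r$ by one and accounts for a factor of order $\eps^p$. This reduces
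the problem to $r=0$, where the set to be measured is a product of balls.

Several ingredients have precedents. The description of learning coefficients as volume exponents
is Watanabe's \cite[Chaps.~4 and~7]{Watanabe}; see also \cite{RR}. Bounding a marginal likelihood
by the prior mass of small neighborhoods is standard in Bayesian asymptotics \cite{GGV}, and
\cite{BPP} gives a probabilistic treatment of singular models that are already in normal crossing
form. Closest in method is Treisman \cite[Sec.~4.4]{Treisman}, who recovers the coefficients of
reduced-rank regression from a volume estimate in singular value coordinates. That paper also
considers a symmetric factorization \cite[Prop.~5.1]{Treisman}, and we claim no novelty for the
exponent in Lemma~\ref{lem:gram} below. Our row-by-row rotation is the step underlying Bartlett's
decomposition \cite{Bartlett} and the LQ-coordinates of \cite{FA,DMW}. That $v$ is constant on the
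fiber of the true covariance matrix is noted in \cite{DMW}; we use a quantitative form of this
fact. No result from these works is assumed in our proofs.

The note is arranged as follows. Section~\ref{sec:geometry} separates the noise variance from the
loadings. Section~\ref{sec:likelihood} converts prior mass into marginal likelihood.
Section~\ref{sec:main} states the main theorem, computes the required volume, and completes the
proof.

\section{Geometry Near the True Covariance Matrix}\label{sec:geometry}

We write $\|\cdot\|$ for the Euclidean or Frobenius norm and $|\cdot|_\infty$ for the largest
absolute entry. Lebesgue measure is denoted by $\vol$, and a zero-dimensional space has volume one.
The relation $f(\eps)\asymp g(\eps)$ means that $f/g$ lies between two positive constants for all
sufficiently small $\eps>0$.

\begin{definition}
For $0\le k\le p-1$, let $\Theta_k=\R^{p\times k}\times\R_{>0}$ and $\varphi(W,v)=WW^\T+vI_p$. The
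PPCA model with $k$ components is $\M_k=\varphi(\Theta_k)$. We put $\M_{-1}=\emptyset$.
\end{definition}

Fix $0\le r\le k\le p-1$ and a true covariance matrix $\Sigma_0\in\M_r\setminus\M_{r-1}$. Then
$\Sigma_0=A+v_0I_p$, where $v_0>0$ and $A$ is positive semidefinite of rank exactly $r$. Choose an
invertible matrix $T$ such that $TAT^\T$ equals the $p\times p$ matrix $E_{p,r}=\diag(I_r,0)$. We
compare the following two functions on $\Theta_k$:
\[
  \Delta(W,v)=\|\varphi(W,v)-\Sigma_0\|,\qquad
  D(W,v)=\max\big\{\,|v-v_0|,\ |(TW)(TW)^\T-E_{p,r}|_\infty\big\}.
\]
The first is the distance that matters statistically. The sublevel sets of the second are products.

\begin{lemma}[Separation of the noise]\label{lem:noise}
There is a constant $a\ge1$ with $D/a\le\Delta\le aD$ on all of $\Theta_k$. Moreover,
$\{\Delta\le v_0/2\}$ is a compact subset of $\Theta_k$.
\end{lemma}

\begin{proof}
Since $r\le k<p$, the positive semidefinite matrices $WW^\T$ and $A$ are both singular. Hence $v$
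and $v_0$ are the minima of $x^\T\varphi(W,v)x$ and $x^\T\Sigma_0x$ over unit vectors $x$. These
two functions of $x$ differ by at most $\Delta$, which gives Weyl's inequality
\begin{equation}\label{eq:weyl}
  |v-v_0|\le\Delta .
\end{equation}
Put $N=WW^\T-A$, so that $\Delta=\|N+(v-v_0)I_p\|$. By the triangle inequality and \eqref{eq:weyl},
\[
  \Delta\le\|N\|+\sqrt p\,|v-v_0|,\qquad \|N\|\le(1+\sqrt p)\,\Delta .
\]
The first claim follows because $N\mapsto|TNT^\T|_\infty$ is a norm and is therefore equivalent to
$\|\cdot\|$. The set $\{\Delta\le v_0/2\}$ is a closed subset of
$\R^{p\times k}\times[v_0/2,3v_0/2]$ on which $\|W\|^2=\tr(A+N)$ is bounded, so it is compact.
\end{proof}

\begin{example}
Let $p=2$, $k=1$ and $\Sigma_0=I_2$. The set $\{D\le\eps\}$, with $T=I_2$, is the box
$|v-1|\le\eps$, $|w_1|\le\sqrt\eps$, $|w_2|\le\sqrt\eps$. Its volume is $8\eps^2$ for $\eps<1$, in
agreement with $\lambda_{10}=1$.
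\end{example}

\section{Prior Mass and the Marginal Likelihood}\label{sec:likelihood}

Let $X_1,\dots,X_n$ be independent $\mathcal N_p(0,\Sigma_0)$ vectors and put
$S=\frac1n\sum_iX_iX_i^\T$. The log-likelihood of a positive definite matrix $\Sigma$ is
\[
  \ell_n(\Sigma)=-\frac n2\big(p\log(2\pi)+\log\det\Sigma+\tr(\Sigma^{-1}S)\big).
\]
For a prior probability measure $\Pi$ on $\Theta_k$, the marginal likelihood and the maximized
log-likelihood of $\M_k$ are
\[
  Z_n=\int_{\Theta_k}e^{\ell_n(\varphi(W,v))}\dd\Pi(W,v),\qquad
  \hat\ell_n=\sup_{\Sigma\in\M_k}\ell_n(\Sigma).
\]
The model has \emph{learning coefficient} $\lambda$ and \emph{multiplicity} $\mathfrak m$ at
$\Sigma_0$ if, as $n\to\infty$,
\begin{equation}\label{eq:expansion}
  \log Z_n=\hat\ell_n-\lambda\log n+(\mathfrak m-1)\log\log n+O_p(1).
\end{equation}
At most one pair $(\lambda,\mathfrak m)$ can satisfy \eqref{eq:expansion}. The next lemma takes the
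place of the general theory. Its proof is short because the data enter only through $S$.

\begin{lemma}[From mass to likelihood]\label{lem:transfer}
If $\Pi(\Delta\le\eps)\asymp\eps^{2\lambda}$ for some $\lambda>0$, then
$\log Z_n=\hat\ell_n-\lambda\log n+O_p(1)$.
\end{lemma}

\begin{proof}
Put $\delta=v_0/4$ and suppose that $\|S-\Sigma_0\|\le\delta$, so that the eigenvalues of $S$ lie in
$[2\delta,\|\Sigma_0\|+\delta]$. For positive definite $\Sigma$, let $\nu_1,\dots,\nu_p$ be the
eigenvalues of $S^{-1/2}\Sigma S^{-1/2}$. Then
\[
  \ell_n(S)-\ell_n(\Sigma)=nK(\Sigma),\qquad
  K(\Sigma)=\frac12\sum_{i=1}^ph(\nu_i),\qquad h(x)=\log x+\frac1x-1 .
\]
We have $h(1)=0$ and $h'(x)=(x-1)/x^2$. Thus $h(x)$ is comparable to $(x-1)^2$ on
$[\frac12,\frac32]$ and is bounded below by a positive constant outside this interval. Also,
$\big(\sum_i(\nu_i-1)^2\big)^{1/2}=\|S^{-1/2}(\Sigma-S)S^{-1/2}\|$ lies between
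$\|\Sigma-S\|/(\|\Sigma_0\|+\delta)$ and $\|\Sigma-S\|/(2\delta)$. Hence there are $c,C>0$, depending
only on $\Sigma_0$, such that
\begin{align}
  K(\Sigma)&\ge c\min\{\|\Sigma-S\|^2,1\}&&\text{for all }\Sigma,\label{eq:Klow}\\
  K(\Sigma)&\le C\|\Sigma-S\|^2&&\text{if }\|\Sigma-S\|\le\delta.\label{eq:Kup}
\end{align}

Since $\mathbb E\|S-\Sigma_0\|^2=O(1/n)$, the event $\|S-\Sigma_0\|\le M/\sqrt n$ has probability
$1-O(M^{-2})$, uniformly in $n$. Fix $M$, take $n$ large enough that $(M+1)/\sqrt n\le\delta$, and
work on this event. As $\Sigma_0\in\M_k$ and $K\ge0$,
\[
  0\le\ell_n(S)-\hat\ell_n\le nK(\Sigma_0)\le CM^2 .
\]
It therefore suffices to bound $J_n=e^{-\ell_n(S)}Z_n=\int e^{-nK\circ\varphi}\dd\Pi$ above and
below by positive constant multiples of $n^{-\lambda}$ for large $n$. The constants may depend on
$M$.

For the lower bound, integrate only over $\{\Delta\le n^{-1/2}\}$. By \eqref{eq:Kup},
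\[
  J_n\ge e^{-C(M+1)^2}\,\Pi(\Delta\le n^{-1/2}),
\]
and the right side is of order $n^{-\lambda}$.

For the upper bound, combine \eqref{eq:Klow} with $\|\varphi-S\|^2\ge\Delta^2/2-M^2/n$ to get
\[
  J_n\le e^{-cn}+e^{cM^2}\int e^{-cn\Delta^2/2}\dd\Pi .
\]
Because $\Pi$ has total mass one, there is a constant $B$ with $\Pi(\Delta\le\eps)\le B\eps^{2\lambda}$
for \emph{all} $\eps>0$. Fubini's theorem now gives
\[
  \int e^{-cn\Delta^2/2}\dd\Pi
  =\int_0^\infty\Pi\Big(\Delta\le\frac t{\sqrt n}\Big)\,ct\,e^{-ct^2/2}\dd t
  \le Bn^{-\lambda}\int_0^\infty ct^{2\lambda+1}e^{-ct^2/2}\dd t ,
\]
and the last integral is finite.
\end{proof}

\section{The learning coefficients}\label{sec:main}

The following is Theorem~4.1 of \cite{DMW}. There the prior density is also assumed to be smooth
and bounded, which we do not need.

\begin{theorem}\label{thm:main}
Suppose that $0\le r\le k\le p-1$ and that the data are drawn from $\mathcal N_p(0,\Sigma_0)$ with
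$\Sigma_0\in\M_r\setminus\M_{r-1}$. If the prior $\Pi$ has a continuous, everywhere positive density
$\phi$ on $\Theta_k$, then
\[
  \log Z_n=\hat\ell_n-\frac{pk+r(p-k+1)+2}{4}\,\log n+O_p(1).
\]
That is, \eqref{eq:expansion} holds with $(\lambda,\mathfrak m)=(\lambda_{kr},1)$.
\end{theorem}

One volume estimate is still missing. We establish it first and then assemble the proof.

\subsection{The volume of loading matrices}

For $0\le r\le k<p$, define
\[
  G_{p,k,r}(\eps)=\vol\{W\in\R^{p\times k}:|WW^\T-E_{p,r}|_\infty\le\eps\},\qquad
  g(p,k,r)=\frac{pk+r(p-k+1)}2 .
\]

\begin{lemma}[Removing a row]\label{lem:gram}
We have $G_{p,k,r}(\eps)\asymp\eps^{g(p,k,r)}$.
\end{lemma}

\begin{proof}
We use induction on $r$. By the Cauchy--Schwarz inequality, $|WW^\T|_\infty$ is the largest squared
length of a row of $W$. For $r=0$ the set is therefore a product of $p$ balls of radius $\sqrt\eps$
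in $\R^k$, and its volume is a constant times $\eps^{pk/2}$.

Let $r\ge1$ and $\eps\le1/8$. The length $\rho$ of the first row of $W$ must satisfy
$|\rho^2-1|\le\eps$. This confines the row to a spherical shell in $\R^k$ of volume
$s(\eps)\asymp\eps$, on which $1/2\le\rho\le2$. Fix a first row in this shell. Multiplying $W$ on
the right by an orthogonal matrix changes neither $WW^\T$ nor Lebesgue measure on the other rows.
To find the volume available to those rows, we may thus assume that
\[
  W=\begin{bmatrix}\rho&0\\ b&Y\end{bmatrix},\qquad
  WW^\T-E_{p,r}=\begin{bmatrix}\rho^2-1&\rho b^\T\\ \rho b&YY^\T-E_{p-1,r-1}+bb^\T\end{bmatrix},
\]
with $b\in\R^{p-1}$ and $Y\in\R^{(p-1)\times(k-1)}$. The off-diagonal blocks require $b$ to lie in
the cube $|b|_\infty\le\eps/\rho$, whose volume is between $\eps^{p-1}$ and $(4\eps)^{p-1}$. For each
such $b$ we have $|bb^\T|_\infty\le4\eps^2\le\eps/2$. So the condition on the lower right block is
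implied by $|YY^\T-E_{p-1,r-1}|_\infty\le\eps/2$, and it implies
$|YY^\T-E_{p-1,r-1}|_\infty\le2\eps$. By Fubini's theorem,
\[
  s(\eps)\,\eps^{p-1}\,G_{p-1,k-1,r-1}(\eps/2)\ \le\ G_{p,k,r}(\eps)\ \le\
  s(\eps)\,(4\eps)^{p-1}\,G_{p-1,k-1,r-1}(2\eps).
\]
The induction is complete because $g(p,k,r)=p+g(p-1,k-1,r-1)$.
\end{proof}

\subsection{Proof of the main theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
For $\eps<v_0$, the set $\{D\le\eps\}$ is a product of volume
$2\eps\,|\det T|^{-k}\,G_{p,k,r}(\eps)$. Lemmas~\ref{lem:noise} and~\ref{lem:gram} therefore give
\begin{equation}\label{eq:volume}
  \vol\{\Delta\le\eps\}\asymp\eps^{1+g(p,k,r)}=\eps^{2\lambda_{kr}} .
\end{equation}
On the compact set $\{\Delta\le v_0/2\}$, the density $\phi$ lies between two positive constants.
Hence $\Pi(\Delta\le\eps)\asymp\eps^{2\lambda_{kr}}$, and Lemma~\ref{lem:transfer} applies.
\end{proof}

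\begin{remark}
Unrolling the induction explains the formula:
\[
  2\lambda_{kr}=1+\big[p+(p-1)+\dots+(p-r+1)\big]+\tfrac12(p-r)(k-r).
\]
The first two terms count the coordinates that are confined to width $\eps$, and their sum is the
dimension of $\M_r\setminus\M_{r-1}$. The last term counts the $(p-r)(k-r)$ superfluous loadings,
each confined only to width $\sqrt\eps$.
\end{remark}

In \cite[Thm.~4.8]{DMW} the result is also expressed through the ideal generated by the entries of
$\varphi-\Sigma_0$. Its real log canonical threshold at a point of the fiber $F=\{\Delta=0\}$ is
defined as the smallest pole, together with its order, of the meromorphic continuation of
$\zeta(z)=\int_U\Delta^{-z}\phi$. Here $U\subset\Theta_k$ is a small compact semianalytic
neighborhood of the point and $\phi$ is smooth and positive. This version, too, follows from
\eqref{eq:volume}.

\begin{corollary}
The real log canonical threshold equals $(2\lambda_{kr},1)$ at every point of $F$.
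\end{corollary}

\begin{proof}
By \eqref{eq:weyl}, $F=\{(W,v_0):WW^\T=A\}$. This is a single orbit of the action $W\mapsto WQ$ of
$\mathrm O(k)$, which preserves $\Delta$ and volume. Finitely many rotated copies of the interior of
$U$ thus cover $F$. They also cover $\{\Delta\le\eps\}$ for small $\eps$, since these compact sets
decrease to $F$. By \eqref{eq:volume}, the bounded function
$\mu(\eps)=\int_{U\cap\{\Delta\le\eps\}}\phi$ satisfies $\mu(\eps)\asymp\eps^{2\lambda_{kr}}$. For real
$z>0$, Fubini's theorem gives $\zeta(z)=z\int_0^\infty\eps^{-z-1}\mu(\eps)\dd\eps$. This is finite for
$z<2\lambda_{kr}$ and is comparable to $(2\lambda_{kr}-z)^{-1}$ as $z\uparrow2\lambda_{kr}$. So $\zeta$
is holomorphic for $\operatorname{Re}z<2\lambda_{kr}$, and its continuation has a simple pole at
$2\lambda_{kr}$.
\end{proof}

\section{Conclusion and Open Questions}

The marginal likelihood asymptotics of PPCA follow from an eigenvalue inequality, a recursion for a
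volume, and a quadratic bound on the Gaussian log-likelihood. The last of these,
Lemma~\ref{lem:transfer}, makes no use of the form of $\varphi$ and applies to any Gaussian
covariance model. Isotropy of the noise enters through Lemma~\ref{lem:noise}. With several noise
variances that lemma can fail, since the variances need not be determined by the covariance matrix.
The separate theorem of \cite[Sec.~5]{DMW} on partitioned noise is therefore not covered here, and
it would be interesting to know whether it has an equally short volume proof.

\begin{thebibliography}{99}

\bibitem{AR} T.~W. Anderson and H.~Rubin. Statistical inference in factor analysis. In
\emph{Proc. Third Berkeley Symp. Math. Statist. Probab.}, vol.~5, pages 111--150, 1956.

\bibitem{AW} M.~Aoyagi and S.~Watanabe. Stochastic complexities of reduced rank regression in
Bayesian estimation. \emph{Neural Networks}, 18:924--933, 2005.

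\bibitem{Bartlett} M.~S. Bartlett. On the theory of statistical regression. \emph{Proc. Roy. Soc.
Edinburgh}, 53:260--283, 1933.

\bibitem{BPP} A.~Bhattacharya, D.~Pati, and S.~Plummer. Evidence bounds in singular models:
probabilistic and variational perspectives. arXiv:2008.04537, 2020.

\bibitem{FA} M.~Drton, E.~Gross, D.~Kosta, A.~Leykin, A.~McCormack, S.~Sullivant, and D.~Windisch.
Singular learning theory for factor analysis. arXiv:2511.15419, 2025.

\bibitem{DMW} M.~Drton, A.~McCormack, and D.~Windisch. Asymptotics for model selection in
probabilistic principal component analysis. arXiv:2608.23513, 2026.

\bibitem{DP} M.~Drton and M.~Plummer. A Bayesian information criterion for singular models.
\emph{J. R. Stat. Soc. Ser. B}, 79:323--380, 2017.

\bibitem{GGV} S.~Ghosal, J.~K. Ghosh, and A.~W. van der Vaart. Convergence rates of posterior
distributions. \emph{Ann. Statist.}, 28:500--531, 2000.

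\bibitem{Lin} S.~Lin. Ideal-theoretic strategies for asymptotic approximation of marginal
likelihood integrals. \emph{J. Algebr. Stat.}, 8:22--55, 2017.

\bibitem{Minka} T.~P. Minka. Automatic choice of dimensionality for PCA. In \emph{Advances in
Neural Information Processing Systems}, vol.~13, 2000.

\bibitem{RR} C.~P. Robert and J.~Rousseau. Some comments about ``A Bayesian criterion for singular
models'' by M.~Drton and M.~Plummer. arXiv:1610.02503, 2016.

\bibitem{Schwarz} G.~Schwarz. Estimating the dimension of a model. \emph{Ann. Statist.},
6:461--464, 1978.

\bibitem{TB} M.~E. Tipping and C.~M. Bishop. Probabilistic principal component analysis.
\emph{J. R. Stat. Soc. Ser. B}, 61:611--622, 1999.

\bibitem{Treisman} Z.~Treisman. Arcs, varieties of complexes, and the learning coefficient of
reduced-rank regression. arXiv:2612.21638, 2026.

\bibitem{Watanabe} S.~Watanabe. \emph{Algebraic Geometry and Statistical Learning Theory}.
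Cambridge University Press, 2009.

\end{thebibliography}

\end{document}
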